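\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fM}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}

\title[Lyubeznik numbers and local homology of cones]
{Lyubeznik numbers of monomial ideals and local homology of cones}
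\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \`Alvarez Montaner and Yanagawa
that the Lyubeznik numbers of a Stanley-Reisner ring are determined by
the underlying topological space and the characteristic. The proof
covers their full setting, that of Gorenstein normal simplicial
semigroup rings. It identifies each Lyubeznik number with the dimension
of a cohomology group, supported at the vertex, of a local homology
sheaf of the cone over the space. Both sides are read off from one
resolution, with no Verdier duality and no exceptional indices.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a polynomial ring in $n$ variables over a field $\kk$ or,
more generally, a Gorenstein normal simplicial semigroup ring of
dimension $n$. Let $\fM$ be its graded maximal ideal. A radical monomial
ideal $I_\Delta\subseteq\fM$ corresponds to a simplicial complex
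$\Delta$, and the {\it Lyubeznik numbers} of $R/I_\Delta$
(see \cite{Ly93}, \cite{Yan01-2}) are
$$\lambda_{p,i}(R/I_\Delta):=
\dim_\kk\Ext^p_R(\kk,H^{n-i}_{I_\Delta}(R)).$$
\`Alvarez Montaner and Yanagawa proved in \cite[Theorem~5.3]{AY} that
they are determined by $\operatorname{char}(\kk)$ and the homeomorphism
type of $X=|\Delta|$. The purpose of this note is to simplify the proof
of that theorem.

\vskip 2mm

The argument in \cite{AY} rests on four results of Yanagawa. The first
expresses $\lambda_{p,i}$ through an iterated Ext module
\cite[Corollary~5.12]{Yan01-2}. Two more translate local cohomology and
duality of squarefree modules into sheaf cohomology and Verdier duality
on $X$ \cite[Theorems~3.3 and 4.2]{Yan03}, and the last is a
compatibility between these translations \cite[Lemma~5.11]{Yan08}.
A sheaf on $X$ does not record the degree zero part of a module, so the
cases $p\ge2$ and $p\le1<i$ are handled separately, and
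$\lambda_{0,0}$, $\lambda_{1,1}$, $\lambda_{0,1}$ are then computed one
by one. Shibata and Yanagawa \cite{SY} follow the same argument in their
recent extension to simplicial posets, which we do not consider here.
Explicit complexes computing $\lambda_{p,i}$ from a triangulation are
given in \cite{AV} and \cite{HSW}.

\vskip 2mm

We work instead on the open cone $Y$ over $X$, whose vertex $o$ accounts
for the empty face of $\Delta$. If $\cH_i$ denotes the $i$-th local
homology sheaf of $Y$, we show that
$$\lambda_{p,i}(R/I_\Delta)=\dim_\kk H^p_o(Y;\cH_i)
\qquad\text{for all }p,i.$$
No triangulation appears on the right. The reason for the equality is
that a single diagram of vector spaces gives $H^{n-i}_{I_\Delta}(R)$
when it is spread over lattice points, and gives $\cH_i$ when it is
spread over the points of $Y$. None of the four results above is used.
Besides basic homological algebra and sheaf theory, we only quote the
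Danilov-Stanley description of the canonical module.

\vskip 2mm

The constructions have a history. Our modules $M(V)$ are Yanagawa's
straight modules, whose injective resolutions he used to study Bass
numbers \cite{Yan01}, \cite{Yan01-2} (see also \cite{HM}), and our
sheaves $S(V)$ are the counterparts on the cone of his sheaves in
\cite{Yan03}. The resolution of the canonical module is the dual of
Ishida's complex \cite{Ish}, and Lemma~\ref{algebra}~iii) is a form of
results of Musta\c{t}\u{a} \cite{Mu} and Yanagawa. Sheaves on the face
poset, with the empty face as closed point, are studied in \cite{ST}.
Cohomology with coefficients in local homology goes back to Zeeman
\cite{Ze}. The formula itself is a real analogue of
\cite[Proposition~1]{RSW}, where Reichelt, Saito and Walther use
perverse cohomology sheaves on a complex cone and the Riemann-Hilbert
correspondence (see also \cite{GS}). What we add is the direct
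comparison of Bass numbers with cohomology supported at the vertex of
the real cone.

\vskip 2mm

In Section 2 we pass from diagrams to modules, and in Section 3 from
diagrams to sheaves. Each section contains one lemma, and the two lemmas
match item by item. In Section 4 we deduce the main result,
Theorem~\ref{main}.

\section{Local cohomology modules from diagrams}

We begin by choosing coordinates. Let $R=\kk[C]$ be a normal simplicial
semigroup ring, that is, $C$ is the set of points of a lattice $L$ of
rank $n$ lying in a rational cone spanned by $n$ independent vectors.
Integral equations of the $n$ facets of the cone embed $L$ in $\bZ^n$,
with some finite index $r$, in such a way that $C=L\cap\bN^n$.
Write $[n]=\{1,\dots,n\}$. For $\ba\in\bR^n$ and $F\subseteq[n]$, set
$$s(\ba):=\{\,j\mid a_j>0\,\}\qquad\text{and}\qquad
t_F:=\prod_{j\in F}x_j^r\in R.$$
If $\bc,\bc'\in C$ and $s(\bc)\subseteq s(\bc')$, then $\bx^\bc$ divides
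a power of $\bx^{\bc'}$ in $R$. Hence the proper radical monomial ideals
are the ideals $I_\Delta=(\bx^\bc\mid\bc\in C,\ s(\bc)\notin\Delta)$,
where $\Delta\subseteq2^{[n]}$ is a simplicial complex with
$\emptyset\in\Delta$. We fix such a $\Delta$ and put $I=I_\Delta$.
By the theorem of Danilov and Stanley \cite[Theorem~6.3.5]{BH}, the
ideal $\omega:=(\bx^\bc\mid\bc\in C,\ s(\bc)=[n])$ is the canonical
module of $R$.

\begin{definition}
A {\it diagram} $V$ is a covariant functor from the poset $2^{[n]}$ to
finite dimensional $\kk$-vector spaces. It is {\it supported on
$\Delta$} if $V(G)=0$ for $G\notin\Delta$. Its {\it socle} is
$$\soc V:=\ker\Big(V(\emptyset)\longrightarrow
\bigoplus_{G\ne\emptyset}V(G)\Big).$$
\end{definition}

For $F\subseteq[n]$, let $J_F$ be the diagram with $J_F(G)=\kk$ if
$G\subseteq F$ and $J_F(G)=0$ otherwise, the maps between nonzero terms
being identities. The natural surjections $J_F\to J_{F\setminus\{j\}}$,
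taken with the signs of the simplicial boundary, give a chain complex of
diagrams $D^\Delta_\bullet$. We write
$$D^\Delta_i=\bigoplus_{F\in\Delta,\ \#F=i}J_F
\qquad\text{and}\qquad V_i:=H_i(D^\Delta_\bullet).$$
Thus $D^\Delta_\bullet(G)$ has as a basis the faces of $\Delta$
containing $G$, and its differential is the simplicial boundary with all
other faces omitted. In particular $V_i$ is supported on $\Delta$.

\vskip 2mm

To a diagram $V$ we attach the $L$-graded $R$-module
$$M(V):=\bigoplus_{\ba\in L}V(s(\ba)),$$
on which $\bx^\bc$ acts by the maps $V(s(\ba))\to V(s(\ba+\bc))$.
The functor $M$ is exact.

\begin{lemma}\label{algebra}
The following hold.
\begin{itemize}
\item[i)] $\Hom_R(\kk,M(V))\cong\soc V$, naturally in $V$.
\item[ii)] $\Ext^p_R(N,M(J_F))=0$ for $p>0$, $F\subseteq[n]$ and any
finitely generated $L$-graded module $N$.
\item[iii)] $H^{n-i}_I(\omega)\cong M(V_i)$.
\end{itemize}
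\end{lemma}

\begin{proof}
i) For $0\ne\ba\in L$ there is $0\ne\bc\in C$ with $s(\ba+\bc)=s(\ba)$:
take $\bc=r\be_j$ if some $a_j>0$, and $\bc=-\ba$ otherwise. Then
$\bx^\bc$ is injective on $M(V)_\ba$. So the graded submodule killed by
$\fM$ lies in $M(V)_0=V(\emptyset)$. It equals $\soc V$, since the
sets $s(\bc)$ with $0\ne\bc\in C$ are all the nonempty subsets of $[n]$.

\vskip 2mm

ii) We have $M(J_F)_\ba\ne0$ exactly when $a_j\le0$ for all $j\notin F$,
that is, when $\bx^{-\ba}\in R[t_F^{-1}]$. Thus $M(J_F)$ is the graded
$\kk$-dual of the flat module $R[t_F^{-1}]$. If $P_\bullet$ is a graded
resolution of $N$ by free modules of finite rank, then
$\Hom_R(P_\bullet,M(J_F))$ is the graded dual of $P_\bullet[t_F^{-1}]$,
so it is exact in positive degrees.

\vskip 2mm

iii) Let $D_\bullet$ be the complex attached to the full simplex
$2^{[n]}$. Up to shift and signs, $D_\bullet(G)$ is the augmented chain
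complex of the simplex on $[n]\setminus G$. It is exact for $G\ne[n]$,
and it is $\kk$ in degree $n$ for $G=[n]$. Hence we have a resolution
$$0\longrightarrow\omega\longrightarrow M(D_n)\longrightarrow\cdots
\longrightarrow M(D_0)\longrightarrow0.$$
By ii), its terms $M(D_i)$ are acyclic for
$H^\bullet_I(-)=\varinjlim_m\Ext^\bullet_R(R/I^m,-)$.
If $F\notin\Delta$, then $t_F\in I$ acts bijectively on $M(J_F)$, so
$\Gamma_I(M(J_F))=0$. If $F\in\Delta$, then every monomial
$\bx^\bc\in I$ has $c_j>0$ for some $j\notin F$, so $M(J_F)$ is
$I$-torsion. Therefore $\Gamma_I(M(D_\bullet))=M(D^\Delta_\bullet)$,
and we conclude by the exactness of $M$.
\end{proof}

\section{Local homology sheaves from diagrams}

We now repeat the construction with real points in place of lattice
points. Consider
$$K:=\{\,y\in\bR^n_{\ge0}\mid s(y)\in\Delta,\ y_1+\cdots+y_n\le1\,\}.$$
This is the cone with vertex $o=0$ over its subset $X=|\Delta|$ given by
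$\sum y_j=1$. (If $X$ is empty, then $K=\{o\}$.) It is triangulated by
the simplices of $X$ together with the simplices
$\sigma_F=\operatorname{conv}(o,\be_j\mid j\in F)$, of dimension $\#F$,
for $F\in\Delta$. Let $Y:=K\setminus X$ be the open cone.

\vskip 2mm

The {\it local homology sheaf} $\cH_i$ is the sheaf on $Y$ associated
with the presheaf of singular homology groups
$$U\longmapsto H_i(K,K\setminus U;\kk).$$
Since singular chains have compact support, its stalk at $y$ is
$H_i(K,K\setminus\{y\};\kk)$. We write $H^p_o(Y;-)$ for the derived
functors of the functor of sections supported in $\{o\}$. For
generalities on sheaves, see \cite{Iv}.

\vskip 2mm

Give $2^{[n]}$ the topology whose open sets are the families closed
under passing to supersets. A diagram $V$ is then a sheaf, and $V(G)$ is
both its stalk at $G$ and its space of sections over the smallest open
set containing $G$. The preimage of this open set under
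$s:Y\to2^{[n]}$ is
$$U_G:=\{\,y\in Y\mid y_j>0\text{ for all }j\in G\,\},$$
so $s$ is continuous. We attach to $V$ the inverse image sheaf
$$S(V):=s^{-1}V$$
on $Y$. Its stalk at $y$ is $V(s(y))$, so the functor $S$ is exact.

\begin{lemma}\label{topology}
The following hold.
\begin{itemize}
\item[i)] $H^0_o(Y;S(V))\cong\soc V$, naturally in $V$ supported on
$\Delta$.
\item[ii)] $H^p_o(Y;S(J_F))=0$ for $p>0$ and $F\in\Delta$.
\item[iii)] $\cH_i\cong S(V_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) A section supported in $\{o\}$ amounts to a germ
$v\in S(V)_o=V(\emptyset)$ which vanishes at all nearby points $y\ne o$.
The value of $v$ at such a point is its image in $V(s(y))$. In every
punctured neighborhood of $o$, the map $s$ takes as values exactly the
nonempty faces of $\Delta$. So the condition is $v\in\soc V$.

\vskip 2mm

ii) The sheaf $S(J_F)$ is the constant sheaf $\kk$ on the closed set
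$Z=\{y\in Y\mid s(y)\subseteq F\}$, extended by zero. Its long exact
sequence for cohomology with supports reads
$$\cdots\longrightarrow H^p_o(Y;S(J_F))\longrightarrow H^p(Z;\kk)
\longrightarrow H^p(Z\setminus\{o\};\kk)\longrightarrow\cdots.$$
Both $Z$ and $Z\setminus\{o\}$ are convex, the latter possibly empty.
So their higher cohomology vanishes and the restriction map on $H^0$ is
surjective, which gives the claim.

\vskip 2mm

iii) For $G\in\Delta$, the set $U_G$ is the open star of $\sigma_G$ in
$K$. Thus $K\setminus U_G$ is a subcomplex, and the simplices outside it
are the $\sigma_F$ with $G\subseteq F\in\Delta$. Orienting them with $o$
as last vertex, we see that the simplicial chain complex of the pair
$(K,K\setminus U_G)$ is $D^\Delta_\bullet(G)$. Hence
$$V_i(G)\cong H_i(K,K\setminus U_G;\kk),$$
naturally in $G$ (both sides vanish if $G\notin\Delta$). The resulting
maps $V_i(G)\to\cH_i(U_G)$ define a morphism $V_i\to s_*\cH_i$ and, by
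adjunction, a morphism $S(V_i)\to\cH_i$. On the stalk at a point $y$
with $s(y)=G$, it is the natural map
\begin{equation}\label{stalk}
H_i(K,K\setminus U_G;\kk)\longrightarrow H_i(K,K\setminus\{y\};\kk).
\end{equation}
As $y$ lies in the relative interior of $\sigma_G$, the closed star
$\overline{U}_G\subseteq K$ is a cone with vertex $y$ and base
$\overline{U}_G\setminus U_G$. Moving the points of $U_G\setminus\{y\}$
radially away from $y$, and fixing all the others, gives a deformation
retraction of $K\setminus\{y\}$ onto $K\setminus U_G$. So \eqref{stalk}
is an isomorphism.
\end{proof}

\section{Lyubeznik numbers are determined by the cone}

It remains to apply the two lemmas to the same resolution.

\begin{theorem}[{cf. \cite[Theorem~5.3]{AY}}]\label{main}
Let $I_\Delta$ be a proper radical monomial ideal of a Gorenstein normal
simplicial semigroup ring $R=\kk[C]$, and let $Y$ be the open cone over
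$|\Delta|$, with vertex $o$. Then, for all $p$ and $i$,
\begin{equation}\label{formula}
\lambda_{p,i}(R/I_\Delta)=\dim_\kk H^p_o(Y;\cH_i)<\infty.
\end{equation}
This number is determined by the homeomorphism type of $|\Delta|$ and by
$\operatorname{char}(\kk)$.
\end{theorem}

\begin{proof}
If a diagram $V$ is supported on $\Delta$, its maps $V(G)\to V(F)$
define a morphism
$$V\longrightarrow\bigoplus_{F\in\Delta}V(F)\otimes_\kk J_F.$$
This morphism is injective, because on $V(G)$ the component $F=G$ is the
identity. Its cokernel is again supported on $\Delta$. Iterating, we
obtain a resolution $0\to V_i\to J^0\to J^1\to\cdots$ by finite direct
sums of diagrams $J_F$ with $F\in\Delta$.

By parts ii) and iii) of Lemmas~\ref{algebra} and \ref{topology},
$M(J^\bullet)$ is a resolution of $H^{n-i}_I(\omega)$ by
$\Hom_R(\kk,-)$-acyclic modules, and $S(J^\bullet)$ is a resolution of
$\cH_i$ by $H^0_o(Y;-)$-acyclic sheaves. Part i) of the two lemmas now
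gives
\begin{equation}\label{comparison}
\Ext^p_R(\kk,H^{n-i}_I(\omega))\;\cong\;H^p(\soc J^\bullet)
\;\cong\;H^p_o(Y;\cH_i),
\end{equation}
and the middle term is finite dimensional. The left term is unchanged by
localization at $\fM$, and $\omega_\fM\cong R_\fM$ since $R$ is
Gorenstein. This proves \eqref{formula}.

A homeomorphism $|\Delta|\cong|\Delta'|$ extends radially to a
homeomorphism of the triples $(K,Y,o)$ and $(K',Y',o')$, and
$H^p_o(Y;\cH_i)$ is defined in terms of this triple and $\kk$ alone.
Finally, $V_i$ and $J^\bullet$ may be constructed over the prime field
of $\kk$ and then tensored with $\kk$. Socles and cohomology commute
with this extension, so the second isomorphism in \eqref{comparison}
shows that the dimension is the same over $\kk$ as over its prime field.
\end{proof}

\begin{remark}
The Gorenstein hypothesis served only to replace $\omega$ by $R$. The
isomorphisms \eqref{comparison} hold for every normal simplicial
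semigroup ring.
\end{remark}

We close with two checks against known values. They are not needed for
the proof.

\begin{example}
By \eqref{comparison} we have $\lambda_{0,1}=\dim_\kk\soc V_1$. Here
$V_1(\emptyset)=\widetilde H_0(X;\kk)$. For $G\ne\emptyset$ the space
$V_1(G)$ vanishes unless $G$ is an isolated vertex, and in that case
$V_1(\emptyset)\to V_1(G)=\kk$ takes the coefficient of this vertex.
Hence $\lambda_{0,1}=\max\{c-1,0\}$, where $c$ counts the components of
$X$ that are not single points. This is the Claim that ends the proof of
\cite[Theorem~5.3]{AY}.
\end{example}

\begin{example}
Let $X$ be a closed manifold of dimension $d-1$, and let $i\ne d$. Since
$Y\setminus\{o\}$ is a $d$-manifold, $\cH_i$ is concentrated at $o$,
with stalk $\widetilde H_{i-1}(X;\kk)$. Thus
$\lambda_{0,i}=\dim_\kk\widetilde H_{i-1}(X;\kk)$ and $\lambda_{p,i}=0$
for $p>0$. For the real projective plane, $\lambda_{0,2}$ is $1$ in
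characteristic two and $0$ otherwise, in agreement with
\cite[Example~4.8]{AV}.
\end{example}

\end{document}
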